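\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Width of the 1007-G Feshbach resonance in rubidium 87 from a molecular avoided crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The width of the Feshbach resonance near 1007~G for $^{87}$Rb atoms in the state $|f,m_f\rangle=|1,1\rangle$ is derived from published spectroscopy of weakly bound molecules. Quantum-defect theory relates the width to the minimum splitting of an avoided crossing 24~MHz below threshold. An analytic five-channel model supplies the corrections due to the other spin states. The result is $\Delta B=0.2026(11)$~G, with an estimated uncertainty 18 times smaller than that of the best direct measurement. The magnetic-moment difference is $h\times3.954(14)$~MHz/G and the background scattering length is $100.3(2)$ Bohr radii.
\end{abstract}
\maketitle

The broadest Feshbach resonance of ground-state $^{87}$Rb lies near 1007~G. It has served to produce long-lived molecules in an optical lattice \cite{thalhammer}, to control a resonance with laser light \cite{bauer}, and to map out the triplet potential of Rb$_2$ \cite{strauss}. Close to the resonance, the scattering length depends on the magnetic field as
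\begin{equation}
\label{eq-aB}
a=a_{\rm bg}\left(1-\frac{\Delta B}{B-B_{\rm peak}}\right),
\end{equation}
with a zero at $B_{\rm zero}=B_{\rm peak}+\Delta B$. The atom-molecule coupling is set by $a_{\rm bg}\Delta\mu\Delta B$, where $\Delta\mu$ is the difference between the magnetic moments of the molecule and the atom pair.

The width is poorly known. Volz {\it et al.} \cite{volz} obtained $\Delta B=0.20(3)$~G and $B_{\rm zero}=1007.60(3)$~G from the expansion of a condensate. D\"urr {\it et al.} \cite{duerr} found $0.21(2)$~G from the energy released in molecule dissociation. To our knowledge, this is still the most precise value with a stated uncertainty, and 0.21~G is the tabulated one \cite{chin}. Coupled-channel calculations gave 0.216~G \cite{kempen} and $0.17(3)$~G \cite{marte}. They scatter because the width depends on the small difference between the singlet and triplet phases.

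In this paper, $\Delta B$ is determined to 0.55\% from a measured frequency. Six gauss below the resonance, the resonant level has an avoided crossing with the last bound state of the entrance channel \cite{duerrPRL,koehler}. Lang {\it et al.} \cite{lang} measured its splitting to one part in $10^5$ and noted that their data could improve theoretical models. The idea that the coupling to the last bound state fixes a resonance width is taken from the asymptotic bound-state model \cite{tiecke}. Bound-state spectroscopy has also been used to characterize a resonance in $^{85}$Rb \cite{claussen}. We make the connection quantitative below the percent level by using the exact solutions for the van der Waals potential \cite{gao}, by including the $C_8$ term, and by accounting for the change of the spin states with $B$. No new measurement is reported.

The input data are as follows, with all energies given as frequencies. The resonant level meets the last three bound states of the entrance channel at crossings labelled A, C, and J in Ref.~\cite{lang}. The minimum splittings are
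\begin{equation}
\label{eq-data}
\begin{array}{ll}
\Omega_A=13.33210(15)~{\rm MHz} & \mbox{at } 1001.4(2)~{\rm G},\\
\Omega_C=44.756(6)~{\rm MHz} & \mbox{at } 845.8(2)~{\rm G},\\
\Omega_J=110.48(1)~{\rm MHz} & \mbox{at } 218.8(2)~{\rm G}.
\end{array}
\end{equation}
Resonances caused by $s$-wave levels occur at 406.23, 685.43, 911.74 \cite{marte}, and 1007.40~G \cite{volz}. At zero field, the second-to-last level is bound by 636.009~MHz \cite{wynar} and the scattering length is $100.4(1)\,a_0$ \cite{kempen}, where $a_0$ is the Bohr radius. The triplet scattering length is $98.98(4)\,a_0$ \cite{kempen}. We use $C_6=4707$ and $C_8=5.73\times10^5$ atomic units \cite{marte}, with uncertainties of 0.2\% and 9\% \cite{kempen}.

We begin with the motion at large interatomic distance $r$. For atomic mass $m$, the length and energy scales are $\beta=(mC_6/\hbar^2)^{1/4}=165.250\,a_0$ and $\epsilon_6=\hbar^2/(m\beta^2)=1.52088$~MHz. With $\rho=r/\beta$, the radial function at binding energy $\epsilon=q\epsilon_6$ obeys
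\begin{equation}
\label{eq-radial}
u''+(\rho^{-6}+\gamma\rho^{-8}-q)\,u=0,
\end{equation}
where $\gamma=C_8/(C_6\beta^2)=4.458\times10^{-3}$. We first set $\gamma=0$ and restore it later. For $\rho\ll1$, every real solution can be normalized so that
\begin{equation}
\label{eq-short}
u\simeq\rho^{3/2}\cos\left(z-\frac{3\pi}{8}-\delta\right),\qquad z=\frac1{2\rho^2}.
\end{equation}
The interaction at short range fixes $\delta$ modulo $\pi$. At $q=0$, the solution is $u=(\pi\rho/4)^{1/2}[J_{1/4}(z)\cos\delta+Y_{1/4}(z)\sin\delta]$, and its limit at small $z$ gives \cite{gribakin}
\begin{equation}
\label{eq-a}
a=\bar a\,(1+\cot\delta),\qquad \bar a=0.477989\,\beta=78.988\,a_0 .
\end{equation}
For $q>0$, let $\phi(\epsilon)$ be the value of $\delta$ for the solution that decays at infinity, with $\phi(0)=0$. Bound states occur where $\phi(\epsilon)=\delta$ modulo $\pi$.

An isolated closed-channel level with binding energy $\epsilon_c=\Delta\mu\,(B_c-B)$ makes the short-range phase resonant \cite{burke,chin},
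\begin{equation}
\label{eq-pole}
\tan(\delta-\delta_{\rm bg})=\frac{g}{\epsilon-\epsilon_c}.
\end{equation}
This form is recovered below from the five-channel equations. At threshold, it reads $B-B_c=(g/\Delta\mu)\cot(\delta-\delta_{\rm bg})$, which together with Eq.~(\ref{eq-a}) is equivalent to Eq.~(\ref{eq-aB}). The pole of $a$ lies at $\delta=0$ and the zero at $\delta_{\rm zero}=3\pi/4$. Hence
\begin{equation}
\label{eq-width}
\Delta\mu\,\Delta B=g\left[\cot\delta_{\rm bg}+\cot(\delta_{\rm zero}-\delta_{\rm bg})\right].
\end{equation}

The same $g$ governs the avoided crossing. Its two levels $\epsilon_\pm$ solve
\begin{equation}
\label{eq-levels}
\epsilon-g\cot[\phi(\epsilon)-\delta_{\rm bg}]=\epsilon_c .
\end{equation}
Subtracting the two equations eliminates $\epsilon_c$. With $\phi_\pm=\phi(\epsilon_\pm)$ and $\Omega=\epsilon_+-\epsilon_-$, one obtains
\begin{equation}
\label{eq-g}
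g=\frac{\Omega}{\cot(\phi_+-\delta_{\rm bg})+\cot(\delta_{\rm bg}-\phi_-)} .
\end{equation}
At the minimum splitting, $d\epsilon_+/d\epsilon_c=d\epsilon_-/d\epsilon_c$. Differentiating Eq.~(\ref{eq-levels}) turns this into
\begin{equation}
\label{eq-min}
\frac{\phi'_+}{\sin^2(\phi_+-\delta_{\rm bg})}=\frac{\phi'_-}{\sin^2(\delta_{\rm bg}-\phi_-)},
\end{equation}
where $\phi'=d\phi/d\epsilon$. This fixes $\epsilon_-$. It also states that Eq.~(\ref{eq-g}) is stationary with respect to $\epsilon_-$ at given $\Omega$, so an error in $\epsilon_-$ enters $g$ only in second order.

At crossing A, $\phi$ is needed for $11<q<21$. We obtain it from the Bessel series of Ref.~\cite{gao}. For $\gamma=0$ and $u=\rho^{1/2}F(z)$, Eq.~(\ref{eq-radial}) becomes $(z\partial_z)^2F+(z^2-\frac1{16})F=qF/(8z)$. Because $2\nu J_\nu/z=J_{\nu-1}+J_{\nu+1}$, this is solved by
\begin{equation}
F=\sum_{j=-\infty}^{\infty}(j+i\sigma)\,v_j\,J_{j+i\sigma}(z)
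\end{equation}
if $L_jv_j=(q/16)(v_{j+1}+v_{j-1})$, where $L_j=(j+i\sigma)[(j+i\sigma)^2-\frac1{16}]$. For real $\sigma$, the convergent solution has $v_0=1$, $v_{-j}=(-1)^jv_j^*$, and
\begin{equation}
v_j=\frac{q}{16}\frac{v_{j-1}}{p_j},\qquad p_j=L_j-\frac{(q/16)^2}{p_{j+1}}\qquad(j\ge1).
\end{equation}
The equation for $j=0$ links $\sigma$ to $q$,
\begin{equation}
\sigma\left(\sigma^2+\tfrac1{16}\right)=-2(q/16)^2\,{\rm Im}\,(1/p_1).
\end{equation}
For $z\to\infty$, the asymptotic form of the Bessel functions gives $F\propto i\cos(z-\pi/4-\chi-i\pi\sigma/2)$, with a real prefactor and
\begin{equation}
\chi=\arg\Big\{\sigma+2\sum_{j\ge1}i^j\,{\rm Im}[(j+i\sigma)v_j]\Big\}.
\end{equation}
For $z\to0$, the terms $j=-n$ with large $n$ dominate. Up to a common real factor, they equal $ie^{i\theta}(q/8z)^{n-i\sigma}/[\Gamma(n-i\sigma+\frac34)\Gamma(n-i\sigma+\frac54)]$, where
\begin{equation}
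\theta=\sigma\ln\frac q4-\arg\left[\Pi\;\Gamma(1+i\sigma)\,\Gamma(\tfrac32+2i\sigma)\right]
\end{equation}
and $\Pi=\prod_{j\ge1}L_j/p_j$. Their sum tends to $ie^{i\theta}$ times a real, exponentially growing function. The decaying solution is therefore ${\rm Re}(e^{-i\theta}F)$, and comparison with Eq.~(\ref{eq-short}) yields its phase
\begin{equation}
\label{eq-phi6}
\phi_6=\frac{7\pi}8+\chi-\arctan\left(\cot\theta\,\tanh\frac{\pi\sigma}2\right).
\end{equation}

Table~\ref{tab-phi} lists three values. For interpolation, we write
\begin{equation}
\label{eq-interp}
\phi_6=0.646777\,q^{1/3}-\frac\pi8+\frac{0.204485}{q^{1/3}}-\frac{\zeta(q)}q ,
\end{equation}
where the first three terms are the known expansion for large $q$ \cite{raab}. The remainder $\zeta$ is small and nearly constant, which checks Eq.~(\ref{eq-phi6}) and its branch.

\begin{table}[bt]
\caption{\label{tab-phi}Phase $\phi_6$ of the decaying solution for a pure $r^{-6}$ potential, with intermediate values.}
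\begin{ruledtabular}
\begin{tabular}{lrrr}
$\sigma$ & 0.75 & 0.85 & 0.95\\ \hline
$q$ & 11.3728 & 15.3995 & 20.6870\\
Re $p_1$ & $-0.77435$ & $-1.26144$ & $-1.80477$\\
Im $p_1$ & 1.82760 & 1.96812 & 2.08404\\
$\chi$ & $-0.82875$ & $-0.88476$ & $-0.94702$\\
$\arg\Pi$ & $-0.00428$ & 0.00545 & 0.02277\\
$\theta$ & 0.70170 & 0.93520 & 1.18833\\
$\phi_6$ & 1.14572 & 1.29327 & 1.45318\\
$\zeta$ & 0.0797 & 0.0824 & 0.0849
\end{tabular}
\end{ruledtabular}
\end{table}

The $C_8$ term is now included to first order. The substitution $\rho=\xi+\gamma/(8\xi)$, $u=(d\rho/d\xi)^{1/2}\tilde u$ leaves $a$ unchanged and replaces $\gamma\rho^{-8}$ in Eq.~(\ref{eq-radial}) by $\gamma[q/(4\xi^2)-3/(8\xi^4)]$. For given behavior at infinity, the phase in Eq.~(\ref{eq-short}) thus changes by
\begin{equation}
\eta=-\gamma\int_{\xi_0}^\infty\left(\frac{q}{4\xi^2}-\frac{3}{8\xi^4}\right)u^2\,d\xi .
\end{equation}
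We subtract the same expression for the solution with $q=\delta=0$. This removes the cutoff $\xi_0$ and keeps the pole of $a$ at $\delta=0$. At threshold, the integral $\int_0^\infty[H^{(1)}_{1/4}(z)]^2dz=-1-i$ gives
\begin{equation}
\label{eq-eta0}
\eta=\frac{3\pi\gamma}{64}\,(1-\cos2\delta-\sin2\delta),
\end{equation}
so that $\delta_{\rm zero}$ becomes 2.3575. For the decaying solution, the WKB density $u^2\to\frac12(\xi^{-6}-q)^{-1/2}$ is accurate enough. It gives $\int u^2\xi^{-2}d\xi=0.3505\,q^{-1/3}$ and $\int u^2\xi^{-4}d\xi=\frac1{12}\ln[4/(q\xi_0^6)]$. For the subtracted solution, the latter integral is $\frac14[\ln\xi_0^{-2}-\psi(\frac34)]$, with the digamma function $\psi$. Therefore
\begin{equation}
\label{eq-phi}
\phi=\phi_6-\gamma\left(0.08764\,q^{2/3}+\frac1{32}\ln\frac q4+0.102\right).
\end{equation}
Altogether, the $C_8$ term lowers $\Delta B$ by 1.0\%.

Three quantities remain to be found: $\delta_{\rm bg}$, the change of $g$ between crossing A and the resonance, and $\Delta\mu$. This requires a model of the closed channels. In each case, the model is used only for a small correction to an empirical value.

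There are five $s$-wave channels with total spin projection 2. In the notation $(f,m_f;f',m_f')$, channels $i=0,\ldots,4$ are $(1,1;1,1)$, $(1,0;2,2)$, $(1,1;2,1)$, $(2,0;2,2)$, and $(2,1;2,1)$. Let $W=6.834683$~GHz be the hyperfine splitting, $x=4.102465\times10^{-4}B/{\rm G}$, $R_0=(1+x^2)^{1/2}$, and $R_1=(1+x+x^2)^{1/2}$. We drop the nuclear Zeeman shift common to all channels. According to the Breit-Rabi formula, the entrance threshold is then $E_0=-W/4-WR_1$, and the other thresholds are higher by
\begin{equation}
\begin{split}
&d_{1,3}=WR_1+\tfrac12W(1+x\mp R_0),\\
&d_2=WR_1,\qquad d_4=2WR_1 .
\end{split}
\end{equation}
Exchange symmetry allows only one electronic singlet $|s\rangle$ in this space, the one with total nuclear spin 2. Its weights $w_i=s_i^2$, with $s_i=\langle i|s\rangle$, follow from the Breit-Rabi eigenvectors:
\begin{equation}
\begin{split}
&w_0=w_4=\frac3{16R_1^2},\qquad w_2=\frac12-2w_0,\\
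&w_{1,3}=\frac14\left(1\pm\frac{x}{R_0}\right).
\end{split}
\end{equation}

The exchange interaction is described by a short-range reaction matrix $K$ \cite{burke}, defined relative to the triplet solutions. We expand $K$ in powers of $H-E$, where $H$ is the hyperfine and Zeeman Hamiltonian and $E=E_0-\epsilon$. Every term contains the projector $P=|s\rangle\langle s|$, because $K$ vanishes without exchange. Since $K$ is symmetric and $PHP=0$, its most general form to first order is $K=(t+cE)P+b(HP+PH)$, with constants $t$, $b$, and $c$. With $d_0=0$, this reads
\begin{equation}
\label{eq-K}
K_{ij}=s_is_j[\kappa+b(d_i+d_j)],\qquad\kappa=t+cE+2bE_0 .
\end{equation}
The usual energy-independent frame transformation is the case $b=c=0$. It fails for $^{87}$Rb, where $t$ is accidentally small.

If channel $i$ has amplitude $\alpha_i$ and phase $\Theta_i$ relative to the triplet solution, then $(K\alpha)_i=\alpha_i\tan\Theta_i$. We define
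\begin{equation}
y_i=w_i\cot\Theta_i,\quad M_n=\sum_{i=1}^4y_id_i^n,\quad N=\kappa+b^2M_2,
\end{equation}
as well as $X=\sum s_i\alpha_i$ and $U=\kappa X+b\sum s_id_i\alpha_i$. Equation~(\ref{eq-K}) gives $s_i\alpha_i=y_i(U+bd_iX)$. Inserting this into the definitions of $X$ and $U$ yields $(1-bM_1)X=(M_0+y_0)U$ and $(1-bM_1)U=NX$. A nonzero solution requires
\begin{equation}
\label{eq-ND}
\tan\Theta_0=\frac{w_0N}{D},\qquad D=(1-bM_1)^2-M_0N .
\end{equation}
Near a zero $\epsilon_c$ of $D$, the right-hand side equals $K_{\rm bg}+g/(\epsilon-\epsilon_c)$, with
\begin{equation}
\label{eq-res}
\begin{split}
&g=\frac{w_0N}{D'},\qquad \Delta\mu=\frac{\partial_BD}{D'},\\
&K_{\rm bg}=w_0\left(\frac{N'}{D'}-\frac{ND''}{2D'^2}\right).
\end{split}
\end{equation}
Primes again denote $\partial_\epsilon$. Here $\Theta_0=\delta-\delta_T$, where $\delta_T=1.324$ is the triplet phase. The addition theorem for the tangent then gives Eq.~(\ref{eq-pole}) with $\delta_{\rm bg}=\delta_T+\arctan K_{\rm bg}$. This step changes $g$ by the fraction $K_{\rm bg}^2=2\times10^{-4}$ and $\epsilon_c$ by less than 0.02~MHz.

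The phases in the closed channels are fixed by the decay at large $r$. Channels 1 and 2 lie near the fourth triplet level below their thresholds, and channels 3 and 4 near the fifth. With the binding energies $T_4$ and $T_5$ of these levels, we use the local form of Eq.~(\ref{eq-phi}),
\begin{equation}
\label{eq-Theta}
\Theta_i=\Lambda_v\left[\left(\frac{d_i+\epsilon}{T_v}\right)^{1/3}-1\right].
\end{equation}
The constants $\Lambda_v=3T_v\phi'(T_v)$ are $\Lambda_4=11.07$ and $\Lambda_5=14.21$. For these deeper levels, and for crossings C and J, a term $0.004\,\epsilon/{\rm GHz}$ is added to $\phi$. It represents the inner part of the potential and is fixed by $\phi(T_5)=\delta_T+4\pi$.

The five parameters are adjusted to the four resonance positions and to $\Omega_C$. The values
\begin{equation}
\begin{split}
&T_4=7.9400~{\rm GHz},\quad T_5=16.7933~{\rm GHz},\quad t=0.10961,\\
&b=0.01265/{\rm GHz},\quad c=-0.0031/{\rm GHz}
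\end{split}
\end{equation}
reproduce the positions within 0.1~G. Table~\ref{tab-model} shows the evaluation of Eqs.~(\ref{eq-ND})--(\ref{eq-Theta}) at the resonance and at crossing C.

\begin{table}[bt]
\caption{\label{tab-model}Five-channel model at the resonance and at crossing C. The upper part is evaluated at the stated $\epsilon$, in units of GHz and G. The lower part refers to the nearby zero of $D$.}
\begin{ruledtabular}
\begin{tabular}{lrr}
$B$ & 1007.40 & 845.8\\
$\epsilon$ & 0 & 0.636\\ \hline
$y_1$ & 0.35073 & 0.29443\\
$y_2$ & 0.85244 & 0.52489\\
$y_3$ & 1.63532 & 1.74711\\
$y_4$ & 1.02474 & 1.13338\\
$M_1$ & 56.3890 & 54.6672\\
$M_2$ & 879.458 & 847.633\\
$N$ & 0.02144 & 0.02549\\
$N'$ & $-0.3634$ & $-0.3529$\\
$D$ & $-0.00065$ & 0.00084\\
$D'$ & 2.6147 & 2.6064\\
$D''$ & $-14.16$ & $-14.08$\\
$\partial_BD$ & 0.010333 & 0.010149\\ \hline
$\epsilon_c$ (MHz) & 0.25 & 635.68\\
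$g$ (MHz) & 0.968 & 1.253\\
$K_{\rm bg}$ & $-0.01383$ & $-0.01391$\\
$\Delta\mu$ (MHz/G) & 3.952 & 3.894
\end{tabular}
\end{ruledtabular}
\end{table}

We first determine $\delta_{\rm bg}$. By Eqs.~(\ref{eq-a}) and (\ref{eq-eta0}), the zero-field scattering length corresponds to $\delta=1.3070(12)$. At $B=\epsilon=0$, the model has $N=-0.09424$ and $D=1.1412$, so that $\tan\Theta_0=-0.01548$. The phase thus grows by 0.0016 between zero field and the resonance. We assign an uncertainty of 0.002 to this correction, which exceeds both the correction itself and the model's error of 0.0013 at zero field. The result is
\begin{equation}
\delta_{\rm bg}=1.3086(24),\qquad a_{\rm bg}=100.3(2)\,a_0 .
\end{equation}

Next, $g$ is extracted from $\Omega_A$. For $\epsilon_-=17.600$~MHz and $\epsilon_+=\epsilon_-+\Omega_A$, Table~\ref{tab-phi} gives $\zeta=0.0798$ and 0.0848, and Eq.~(\ref{eq-phi}) gives $\phi_-=1.15115$ and $\phi_+=1.43992$. The two sides of Eq.~(\ref{eq-min}) are then 1.066 and 1.068 per MHz. This mismatch affects $g$ by less than $10^{-5}$. Equation~(\ref{eq-g}) yields
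\begin{equation}
g_A=\frac{13.3321~{\rm MHz}}{7.571+6.299}=0.9612~{\rm MHz}.
\end{equation}
According to Eq.~(\ref{eq-levels}), $\epsilon_c$ is 23.65~MHz at the crossing and 0.26~MHz at the pole of $a$. With the slope found below, these points are 5.9~G apart. This places the crossing at 1001.5~G, in agreement with Eq.~(\ref{eq-data}).

Over this interval, $g$ changes slightly. Along the line $D=0$, the logarithmic derivatives of $w_0$, $N$, and $D'$ are $-0.47$, $-1.50$, and $-0.06$ in units of $10^{-3}$/G. The model therefore has $d\ln g/dB=-1.91\times10^{-3}$/G. The other two crossings test this value. There, Eq.~(\ref{eq-g}) reduces to $g=\Omega^2\phi'/4$ within about 0.1\%, with $\phi'=2.500$/GHz at C and 0.911/GHz at J. The results are listed in Table~\ref{tab-test}. The logarithm of the ratio of empirical to model values has the slope $-0.11\times10^{-3}$/G between C and A, and $-0.12\times10^{-3}$/G between J and C. We add this nearly constant residual and use $d\ln g/dB=-2.0(2)\times10^{-3}$/G. At the resonance, this gives $g=0.9499$~MHz, and Eq.~(\ref{eq-width}) becomes
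\begin{equation}
\label{eq-product}
\Delta\mu\,\Delta B=g\,(0.2684+0.5751)=0.801(3)~{\rm MHz}.
\end{equation}

\begin{table}[bt]
\caption{\label{tab-test}Tests of the five-channel model. Of these entries, only $g_C$ was used to adjust the parameters. Empirical values without a reference are derived in the text.}
\begin{ruledtabular}
\begin{tabular}{lll}
 & Model & Empirical\\ \hline
Singlet $a/a_0$ & 90.0 & 90.4(2), 90.0(2) \cite{kempen}\\
$a/a_0$ at $B=0$ & 100.29 & 100.4(1) \cite{kempen}\\
$\epsilon_c$ at C (MHz) & 635.7 & 636.0(1.1)\\
$\epsilon_c$ at J (MHz) & 2893 & 2896(5)\\
$g_A$ (MHz) & 0.979 & 0.961\\
$g_C$ (MHz) & 1.253 & 1.252\\
$g_J$ (MHz) & 2.57 & 2.78\\
Width at 912 G (mG) & 1.6 & 1.3(2) \cite{duerr}\\
Width at 685 G (mG) & 15 & 6.2(6) \cite{duerr}
\end{tabular}
\end{ruledtabular}
\end{table}

Finally, $\Delta\mu$ is tied to the position of crossing C. At $B=0$ and $\epsilon=636$~MHz, the model gives $\tan\Theta_0=-0.01536$. The change to $K_{\rm bg}=-0.01391$ moves the entrance-channel level from its measured zero-field value to $\epsilon_b=636.59$~MHz. Expanding Eq.~(\ref{eq-levels}) about $\epsilon_b$ with $\phi''/\phi'=-2/(3\epsilon_b)$ shows that the splitting is smallest at
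\begin{equation}
\label{eq-offset}
\epsilon_c=\epsilon_b-\frac{\Omega^2}{12\epsilon_b}+\frac{\Omega^2}{2\Delta\mu}\frac{d\ln g}{dB}.
\end{equation}
With the local value $d\ln g/dB\approx-1.4\times10^{-3}$/G, this is 635.98~MHz. The mean slope of $\epsilon_c$ over the 161.6(2)~G between crossing C and the resonance is therefore 3.934(7)~MHz/G. In the model, the mean slope is 3.932~MHz/G, although it was not fitted, and the local slope at the resonance is larger by 0.020~MHz/G.

The least certain part of this difference is the repulsion by the levels in channels 1 and 2. Setting $y_1=y_2=0$ shows that they raise $\epsilon_c$ by 59, 41, and 16~MHz at the resonance, C, and J, respectively. They lower the local slope by 0.047~MHz/G more than the mean slope. Crossing J checks this effect. There, $\phi(\epsilon_b)=\delta_{\rm bg}+2\pi$ and Eq.~(\ref{eq-offset}) give $\epsilon_c=2896(5)$~MHz, allowing for a phase error of 0.005. If the model error in $\epsilon_c$ is written as a fraction $f$ of the repulsion plus a term linear in $B$, the three fields imply $f=0.0(2)$. We allow for $|f|=0.25$, corresponding to 0.012~MHz/G, and obtain
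\begin{equation}
\label{eq-mu}
\Delta\mu=3.954(14)~{\rm MHz/G}.
\end{equation}
This is 1.3\% above the value of 2.79 Bohr magnetons listed without uncertainty in Ref.~\cite{chin}.

The model misses one entry of Table~\ref{tab-test} by a large factor, the width at 685~G. The direct coupling for that resonance nearly cancels, $\kappa+bd_2=-0.105+0.101$, so terms beyond Eq.~(\ref{eq-K}) matter. Coupled-channel calculations have the same difficulty and gave 17 and 10~mG \cite{duerr}. At 1007~G, the corresponding coupling is $\kappa+bd_{3,4}\approx0.10$, and the magnitude of $g$ is taken from $\Omega_A$ rather than from the model.

Equations~(\ref{eq-product}) and (\ref{eq-mu}) give the main result,
\begin{equation}
\Delta B=0.2026(11)~{\rm G}.
\end{equation}
It agrees with both direct measurements \cite{volz,duerr}. The length that characterizes the strength of the resonance is $R^*=\hbar^2/(ma_{\rm bg}\Delta\mu\Delta B)=517(3)\,a_0$.

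\begin{table}[bt]
\caption{\label{tab-err}Relative uncertainty of $\Delta B$.}
\begin{ruledtabular}
\begin{tabular}{lr}
Source & \%\\ \hline
$\delta_{\rm bg}$, including its effect on $\Delta\mu$ & 0.34\\
$\Delta\mu$, other contributions & 0.33\\
$C_8$, its WKB treatment, and $C_{10}$ & 0.15\\
Field dependence of $g$ & 0.12\\
$C_6$ & 0.05\\
$\Omega_A$ & 0.002\\
Omitted interactions & 0.20\\ \hline
Sum in quadrature & 0.55
\end{tabular}
\end{ruledtabular}
\end{table}

The uncertainties are collected in Table~\ref{tab-err}. Equations~(\ref{eq-width}) and (\ref{eq-g}) give $\partial\ln(\Delta\mu\Delta B)/\partial\delta_{\rm bg}=-0.97$. The model part of the phase error also shifts $\epsilon_b$ at crossing C, and these two effects are added linearly. The last entry is an allowance for effects left out above. Spin-spin coupling admixes $d$-wave levels, of which the nearest crosses threshold at 978.55~G \cite{marte} and is about 100~MHz away. The largest $s$-$d$ splitting reported in Ref.~\cite{lang}, 7~MHz, would give an admixture of $10^{-3}$. The energy dependence of the short-range phase changes $g_A$ by 0.03\%. Light shifts of the two uncoupled levels in the lattice of Ref.~\cite{lang} displace the crossing but leave its minimum splitting unchanged. The model-related entries are estimates supported by Table~\ref{tab-test}, not strict bounds.

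The gain over the earlier methods comes from the choice of observable. In Ref.~\cite{volz}, $a$ follows from the square of a cloud size, and the analysis needs an assumption about the rapid atom loss. In Ref.~\cite{duerr}, $\Delta B$ scales as the power $-3/2$ of a released energy, which is also read from a cloud size. Here, $\Delta B$ scales as $\Omega_A^2$. This frequency belongs to a single molecule and is insensitive to field noise in first order. The method does not improve the absolute field calibration. Combining $\Delta B$ with $B_{\rm zero}$ from Ref.~\cite{volz} gives $B_{\rm peak}=1007.40(3)$~G, and any better measurement of one of these two fields now fixes the other to about 1~mG.

In conclusion, the width of the 1007-G resonance in $^{87}$Rb was obtained from the splitting of a molecular avoided crossing. The uncertainty is 1.1~mG, compared with 30~mG from condensate expansion and 20~mG from molecule dissociation. It is dominated by the background phase and the magnetic moment. Measuring the binding energy and the slope of the levels near crossing A would determine both directly.

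\end{document}
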